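\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\title{Graphs of open maps and Hurewicz-like criteria for arbitrary analytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pot}{\mathrm{pot}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\Dx}{D_\xi(\bS^0_1)}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Ss}{\mathbb{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\maketitle

\noindent{\footnotesize{\bf Abstract.} Lecomte used converging systems of graphs of continuous open maps to recognize the subsets of the plane that are not potentially transfinite differences of open sets, assuming them potentially $\bS^0_3$ and $\bP^0_3$. We remove this hypothesis, and extend the criterion to pairs of analytic sets, to all Wadge classes of Borel sets and to all finite products. We also show that the directions of the graphs cannot be prescribed, and that the criterion fails in infinite products.}\bigskip

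This article is about the main result of Lecomte's paper [Le2], which belongs to the theory of potential Wadge classes developed in [Le1]. Our reference for classical descriptive set theory is [K]. Except in Theorem 3.3, products have a finite number $d\geq 2$ of factors. The $X_i$ are always Polish spaces.\bigskip

\noindent{\bf Definitions.} {\it (a) A Wadge class is the class of continuous preimages, in zero-dimensional Polish spaces, of one Borel subset of $\omega^\omega$. The class of complements of members of $\Gamma$ is $\check\Gamma$. A subset of $\prod_{i<d}X_i$ is $\pot(\Gamma)$ if it is in $\Gamma$ for some product of finer zero-dimensional Polish topologies.\smallskip

\noindent(b) A nonempty closed subset $G$ of a product $\prod_{i<d}Z_i$ of Polish spaces is a $j$-graph if all the projections $G\to Z_i$ are open and the $j$-th one is injective. It is a graph if it is a $j$-graph for some $j$. A piece of $G$ is a nonempty relatively clopen subset of $G$.}\bigskip

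In a product of two compact spaces, these are exactly the graphs of continuous open surjections between nonempty clopen sets, in one direction or the other.

A Hurewicz-like test shows that a set is complicated by finding a typical configuration of points in it and in its complement. For potential complexity, a convergent sequence of points proves nothing, because its limit can be made isolated. The idea of [Le2] is to use graphs instead: they meet every product of comeager sets, and so survive any change of topologies.

For $1\leq\xi<\omega_1$, let $T_\xi\subseteq\omega^{<\omega}$ be the well-founded tree of [Le2], with its rank function $\rho$. Thus $\rho(\emptyset)=\xi$, the nodes of rank $0$ are terminal, and any other node $s$ has all the successors $sn$. If $\rho(s)=\eta+1$ then $\rho(sn)=\eta$. If $\rho(s)$ is a limit, then $(\rho(sn))_n$ is a strictly increasing sequence of odd ordinals with supremum $\rho(s)$.\bigskip

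\noindent{\bf Definition.} {\it A $\xi$-witness for a pair $(A_0,A_1)$ of disjoint subsets of $\prod_iX_i$ consists of Polish spaces $Z_i$, continuous injections $u_i:Z_i\to X_i$ and graphs $G_s\subseteq\prod_iZ_i$, for $s\in T_\xi$, such that\smallskip

\noindent{\rm(W1)} $(\prod_iu_i)[G_s]\subseteq A_\varepsilon$, where $\varepsilon$ is the parity of $|s|$,\smallskip

\noindent{\rm(W2)} $G_s=\overline{\bigcup_nG_{sn}}\setminus\bigcup_nG_{sn}$ if $s$ is not terminal,\smallskip

\noindent{\rm(W3)} $\bigcup_sG_s$ is closed.}\bigskip

\noindent{\bf Theorem} ([Le2, Th\'eor\`eme 2.3]){\bf.} {\it Let $A\subseteq X_0\times X_1$ be $\pot(\bS^0_3)$ and $\pot(\bP^0_3)$. Then $A$ is not $\pot(\Dx)$ if and only if $(A,\neg A)$ has a $\xi$-witness, with perfect zero-dimensional spaces and graphs having clopen projections.}\bigskip

For odd $\xi$, the statement in [Le2] is phrased in terms of $\neg A$. Later work replaced the witness with a single test, at the cost of injectivity. This was done in [Le3] under the same hypothesis, in [Le4] for closed sets with no hypothesis, and in [Le5] for all Wadge classes and all dimensions. Debs proved that, in the plane, the maps can be injective for the non self-dual Borel classes of rank at least three. This is impossible for ranks one and two (see [LZa]). Lecomte and Zamora [LZa] obtained injective tests for $\Dx$ and $\bP^0_2$ under acyclicity or local countability assumptions. We prove that the injective criterion of [Le2] needs no assumption at all, and that it holds with compact spaces.\bigskip

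\noindent{\bf Theorem 2.8} {\it Let $1\leq\xi<\omega_1$, and $A_0,A_1$ be disjoint analytic subsets of $\prod_{i<d}X_i$. Then $A_0$ is not separable from $A_1$ by a $\pot(\Dx)$ set if and only if $(A_0,A_1)$ has a $\xi$-witness. The $Z_i$ can be taken to be zero-dimensional compact subspaces of the $X_i$, and copies of $2^\omega$ if $d=2$.}\bigskip

This comes from a result about all Wadge classes. In Section 2 we define a compact set $\TT\subseteq(d^\omega)^d$ and countably many graphs $\DD_a$ whose union is dense in $\TT$. They depend only on $d$.\bigskip

\noindent{\bf Theorem 2.5} {\it Let $\Gamma$ be a Wadge class or a class $\bD^0_\xi$. There are disjoint Borel sets $\Ss_0,\Ss_1\subseteq\TT$ such that, for all disjoint analytic $A_0,A_1\subseteq\prod_{i<d}X_i$, exactly one of the following holds.\smallskip

\noindent(a) $A_0$ is separable from $A_1$ by a $\pot(\Gamma)$ set.\smallskip

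\noindent(b) There are zero-dimensional compact sets $Z_i\subseteq X_i$ and continuous open surjections $\pi_i:d^\omega\to Z_i$ whose product sends $\Ss_0$ into $A_0$, $\Ss_1$ into $A_1$, and each $\DD_a$ onto a graph of $\prod_iZ_i$.}\bigskip

So the maps of [Le5], which cannot always be injective, can always be open onto their ranges and send graphs to graphs. Our proof starts from the dichotomy of [Le5] and modifies its maps. It also frees the criterion for $\pot(\bP^0_2)$ in [Le2, Th\'eor\`eme 2.11] from the assumption of countable sections, up to an exchange of the factors (Theorem 2.9).

The main tool is a uniformization theorem, proved in Section 1. It extends [Le2, Th\'eor\`eme 1.13] from $G_\delta$ subsets of the plane to analytic subsets of finite products. The restriction to $G_\delta$ sets there was the reason for the hypothesis on $A$.

Two restrictions remain: the direction of the graphs may vary, and $d$ is finite. Section 3 shows that both are necessary. For every $\xi\geq1$, some planar set requires graphs in both directions. For finite $\xi$, the direction of $G_s$ can be made to depend only on $|s|$, and each of the $2^{\xi+1}$ resulting patterns in the plane is the only possible one for some set. For $d=\omega$, Theorem 2.8 fails already when $\xi=1$.

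\section{Partial uniformization of analytic sets.}

A continuous map $p:W\to Y$ between Polish spaces is {\it category preserving} (c.p.) if preimages of nowhere dense sets are nowhere dense. Equivalently, the image of every nonempty open set is somewhere dense. Continuous open maps are c.p. The property is preserved by composition, and by restriction to open sets and to dense $G_\delta$ sets. We write $O(p)$ for the interior of $\overline{p[W]}$. If $p$ is c.p., then $p^{-1}(O(p))$ is dense and open. As in [Le2], an {\it almost open} set is a dense $G_\delta$ subset of an open set.

\begin{lem} Let $p:W\to X$ be a continuous map between Polish spaces.\smallskip

\noindent(a) There is a dense $G_\delta$ set $X'\subseteq X$ such that $p[U]\cap X'$ is open in $X'$ for every open $U\subseteq W$.\smallskip

\noindent(b) There are a dense $G_\delta$ set $\Omega\subseteq W$ and a set $Y\subseteq X$, with a Polish topology finer than the induced one, such that $p$ restricts to a c.p. map $\Omega\to Y$.\end{lem}

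\begin{proof} Let $(U_n)$ be a base of nonempty open subsets of $W$.

(a) The analytic set $p[U_n]$ differs from an open set by a meager set. Choose $X'$ disjoint from all these meager sets.

(b) For each $n$, take a maximal family of pairwise disjoint Borel sets $B\subseteq X$ such that $p^{-1}(B)$ is non-meager and $U_n\cap p^{-1}(B)$ is meager. This family is countable. Let $B_n$ be the complement of its union. Then $p^{-1}(B_n)$ is comeager in $U_n$, and a Borel subset of $B_n$ has meager preimage as soon as its preimage is meager in $U_n$.

Take a finer Polish topology on $X$ making all the $B_n$ open, and a dense $G_\delta$ set $\Omega$ on which $p$ is continuous for this topology. Let $Y$ be the closure of $p[\Omega]$ in it. Suppose that $F\subseteq Y$ is closed and $U_n\cap\Omega\subseteq p^{-1}(F)$. The open subset $(Y\cap B_n)\setminus F$ of $Y$ has meager preimage, so it misses $p[\Omega]$ and is empty. Thus $F$ contains the nonempty open set $Y\cap B_n$.\end{proof}

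The distinction between easy and hard indices in the next proof comes from the two cases in the proof of [Le2, Th\'eor\`eme 1.13].

\begin{thm} Let $W$ be a nonempty Polish space and $p_i:W\to Y_i$, $i<d$, be c.p. maps. There are $j<d$, a nonempty almost open set $F\subseteq Y_j$ and a continuous map $\sigma:F\to W$ such that $p_j\sigma$ is the identity of $F$ and every $p_i\sigma$ is c.p.\end{thm}

\begin{proof} For $U\subseteq W$ open and nonempty, write $i\preceq_Uk$ if $p_k[U\cap p_i^{-1}(R)]$ is nowhere dense for every nowhere dense $R\subseteq Y_i$. This is a preorder on $d$, and it can only grow when $U$ shrinks. As $d$ is finite, we may replace $W$ by an open subset and assume that $\preceq_U$ is a preorder $\preceq$ independent of $U$. Let $j$ be maximal for $\preceq$. Call $i$ {\it easy} if $i\preceq j$, and {\it hard} otherwise. If $i$ is hard, then $j\not\preceq_Ui$ for every $U$.

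Call a pair $(U,V)$ of nonempty open subsets of $W$ and $Y_j$ {\it matched} if $p_j[U]$ is a dense subset of $V$. Any nonempty open $U'\subseteq W$ yields a matched pair, namely $V=O(p_j|U')$ and $U=U'\cap p_j^{-1}(V)$. Fix a complete metric on $W$.\smallskip

\noindent{\it Claim. Given a matched pair $(U,V)$ and $\varepsilon>0$, there are countably many matched pairs $(U_m,V_m)$ such that}

(i) {\it $\overline{U_m}\subseteq U$ and $U_m$ has diameter less than $\varepsilon$,}

(ii) {\it the $V_m$ are pairwise disjoint, and their union is a dense subset of $V$,}

(iii) {\it for each hard $i$ there is a nonempty open set $O_i\subseteq Y_i$, every nonempty open subset of which contains some $p_i[U_m]$.}\smallskip

For each hard $i$, choose a nowhere dense $R_i\subseteq Y_j$ such that $p_i[U\cap p_j^{-1}(R_i)]$ is dense in a nonempty open set $O_i$. The closure $R$ of $\bigcup_iR_i$ is nowhere dense. Enumerate as $(i_m,B_m)$ the pairs $(i,B)$ where $i$ is hard and $B$ is a nonempty basic open subset of $O_i$.

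Suppose that $(U_l,V_l)$ has been chosen for $l<m$, and that $L=\bigcup_{l<m}\overline{V_l}$ misses $R$. The open set
$$\big(U\cap p_{i_m}^{-1}(B_m)\big)\setminus p_j^{-1}(L)$$
is nonempty, because it meets $p_j^{-1}(R)$. As $p_j^{-1}(R)$ is nowhere dense, it also has a point outside $p_j^{-1}(R)$. Take a neighborhood $U'$ of this point, of diameter less than $\varepsilon$, whose closure lies in the displayed set and such that $\overline{p_j[U']}\subseteq V\setminus(R\cup L)$. Let $(U_m,V_m)$ be the matched pair given by $U'$.

These pairs satisfy (i) and (iii), and the $V_m$ are disjoint subsets of $V$. Extend them to a maximal family of matched pairs with these properties. It is countable. If a nonempty open $V'\subseteq V$ missed all the $V_m$, a small open subset of $U\cap p_j^{-1}(V')$ would give one more pair. This proves the claim.\smallskip

Iterating the claim gives a tree of matched pairs $(U_s,V_s)$, where $U_s$ has diameter less than $2^{-|s|}$ for $s\neq\emptyset$. The set $F=\bigcap_n\bigcup_{|s|=n}V_s$ is a dense $G_\delta$ subset of $V_\emptyset$. Each $y\in F$ determines a branch, and we let $\sigma(y)$ be the point common to the $U_s$ along it. The map $\sigma$ is continuous. Along the branch, the sets $\overline{p_j[U_s]}\supseteq V_s$ shrink to $p_j\sigma(y)$. Hence $p_j\sigma(y)=y$, and the sets $F\cap V_s$ form a base of $F$.

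If $i$ is hard, then $p_i\sigma[F\cap V_s]$ is somewhere dense for every $s$, by (iii). If $i$ is easy and $R\subseteq Y_i$ is nowhere dense, then $(p_i\sigma)^{-1}(R)\subseteq p_j[p_i^{-1}(R)]$ is nowhere dense in $Y_j$, hence in $F$.\end{proof}

\begin{cor} An analytic set $A\subseteq\prod_{i<d}X_i$ meets every product of comeager sets if and only if there are $j<d$, a nonempty almost open $F\subseteq X_j$ and c.p. maps $g_i:F\to X_i$, with $g_j$ the inclusion, such that $(g_i(x))_{i<d}\in A$ for all $x\in F$. If $d=2$, then $g_{1-j}$ can be taken to be an open surjection onto an almost open set.\end{cor}

\begin{proof} The condition is sufficient by Baire's theorem. Conversely, let $(p_i)_{i<d}:\omega^\omega\to A$ be a continuous surjection. Call a set small if it is contained in $\bigcup_ip_i^{-1}(M_i)$ for some meager sets $M_i$. The small sets form a proper $\sigma$-ideal. Let $W$ be the complement of the union of the small open sets. It is nonempty and closed, and none of its nonempty relatively open subsets is small. So the $p_i|W$ are c.p., and Theorem 1.2 applies. For the last assertion, apply Lemma 1.1(a) to $g_{1-j}$ and replace $F$ by $g_{1-j}^{-1}(X')$.\end{proof}

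The next lemma will let us glue several partial uniformizations together.

\begin{lem} Let $p_i:W\to Y_i$ and $v_i:C\to Y_i$ be c.p., with $W\neq\emptyset$ and $p_i[W]\subseteq O(v_i)$ for $i<d$. There are a nonempty Polish space $C'$, a continuous map $h:C'\to W$ and c.p. maps $\kappa_i:C'\to C$ such that $v_i\kappa_i=p_ih$ for all $i<d$.\end{lem}

\begin{proof} Let $Y'_i$ be given by Lemma 1.1(a) for $v_i$. Since $v_i^{-1}(Y_i')$ is dense, the $G_\delta$ set $v_i[C]\cap Y'_i$ is comeager in $O(v_i)$. So $W'=\bigcap_ip_i^{-1}(v_i[C]\cap Y'_i)$ is a dense $G_\delta$ subset of $W$. Put
$$C'=\{(z,c_0,\dots,c_{d-1})\in W'\times C^d:\ v_i(c_i)=p_i(z)\mbox{ for all }i<d\},$$
and let $h$ and the $\kappa_i$ be the projections. We only have to check that $\kappa_i$ is c.p.

Let $B=C'\cap(U\times\prod_kU_k)$ be a nonempty basic open set. Then $h[B]=W'\cap U\cap\bigcap_kp_k^{-1}(v_k[U_k])$ is open in $W'$, so $M=p_i[h[B]]$ is dense in some nonempty open set $O$. We have $M\subseteq v_i[U_i]\cap Y'_i$ and $\kappa_i[B]=U_i\cap v_i^{-1}(M)$. In particular $U_i\cap v_i^{-1}(O)$ is nonempty. If $U'$ is a nonempty open subset of it, then $v_i[U']\cap Y'_i$ is a nonempty relatively open subset of $O\cap Y'_i$, and so meets $M$. Thus $\kappa_i[B]$ is dense in $U_i\cap v_i^{-1}(O)$.\end{proof}

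\section{Applications to potential Wadge classes.}

We first define the test. It is a labeled variant of the trees of [Le5], which are themselves modeled on the graph $\mathbb G_0$ of [KST]. For $a=(a_i)_{i<d}\in(d^n)^d$ and $w\in d^{\leq\omega}$, put
$$aw=(a_iw)_{i<d},\qquad a^+=(a_ii)_{i<d},\qquad N_a=\prod_{i<d}N_{a_i},\qquad\DD_a=\{aw:w\in d^\omega\},$$
where $N_s$ is the basic clopen subset of $d^\omega$ given by $s$. Let $\cT_0=\{\emptyset\}$ and
$$\cT_{n+1}=\{ak:a\in\cT_n,\ k<d\}\cup\{e_n^+\},$$
where $e_n\in\cT_n$ is chosen below, together with a label $\ell_n\in\omega$. Let $\cT=\bigcup_n\cT_n$, and let $\TT\subseteq(d^\omega)^d$ be its set of branches. For $x\in\cT\cup\TT$, let $\lambda(x)\in\omega^{\leq\omega}$ list the labels $\ell_n$ of those $n$ with $x|(n+1)=e_n^+$, in increasing order of $n$. Thus $\lambda$ has the constant value $\lambda(a)$ on $\DD_a$, and $\bigcup_{a\in\cT}\DD_a$ is the set of $x\in\TT$ with $\lambda(x)$ finite.

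To choose $e_n$ and $\ell_n$, enumerate all pairs $(a,l)$, each infinitely often. If the $n$-th pair has $a\in\cT_k$ for some $k\leq n$, put $e_n=a0^{n-k}$ and $\ell_n=l$. Otherwise choose arbitrarily. This ensures:\smallskip

\noindent(D) {\it for all $a\in\cT$ and $l\in\omega$, some extension $b\in\cT$ of $a$ satisfies $\lambda(b)=\lambda(a)l$.}\smallskip

Let $\hat\omega=\omega\cup\{*\}$ be discrete. For $\alpha\in\hat\omega^\omega$, let $\alpha^-\in\omega^{\leq\omega}$ be obtained by erasing the stars. For $H\subseteq\omega^{\leq\omega}$, put
$$\hat H=\{\alpha\in\hat\omega^\omega:\alpha^-\in H\},\qquad\Ss(H)=\{x\in\TT:\lambda(x)\in H\}.$$
The sets $\hat H$ are Duparc's {\it conciliatory} sets [Du]. Note that $\Ss(H)$ is a continuous preimage of $\hat H$: send $x$ to the sequence whose $n$-th term is $\ell_n$ if $x|(n+1)=e_n^+$, and $*$ otherwise. From now on, $\Gamma$ is a Wadge class or a class $\bD^0_\xi$.

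\begin{lem} Assume that $\hat H_0$ is not separable from $\hat H_1$ by a set in $\Gamma$. If $a\in\cT$ and $\lambda(a)=\emptyset$, then $\Ss(H_0)\cap N_a$ is not separable from $\Ss(H_1)\cap N_a$ by a $\pot(\Gamma)$ set.\end{lem}

\begin{proof} Suppose that $P$ is such a separating set. There are dense open sets $\Omega_n\subseteq d^\omega$ such that the finer topologies putting $P$ in $\Gamma$ agree with the usual one on $\Omega=\bigcap_n\Omega_n$. We define $g(t)\in\cT$ for $t\in\hat\omega^{<\omega}$, starting with $g(\emptyset)=a$. Given $g(t)$ and $l\in\hat\omega$, let $b=g(t)$ if $l=*$, and let $b$ be given by (D) for $g(t)$ and $l$ otherwise. Treating the coordinates in turn, find a nonempty $w$ with $N_{bw}\subseteq\Omega_{|t|}^d$, and put $g(tl)=bw$. This induces a continuous $g:\hat\omega^\omega\to\TT\cap N_a\cap\Omega^d$ with $\lambda(g(\alpha))=\alpha^-$. Then $g^{-1}(P)$ is in $\Gamma$ and separates $\hat H_0$ from $\hat H_1$, a contradiction.\end{proof}

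Following [Le5], a tree on $d^d$ has {\it suitable levels} if each level has the two following properties. First, $a_i\neq b_j$ whenever $a\neq b$ are in the level and $i\neq j$. Second, if distinct elements of the level are joined when they agree at some coordinate, then every cycle has three elements that agree at one same coordinate.

\begin{thm}[{[Le5, Theorem 1.8]}] Let $L$ be the set of branches of a tree with suitable levels, $\Lambda$ a non self-dual Wadge class, and $S_0,S_1$ disjoint subsets of $L$. Assume one of the following.\smallskip

\noindent(1) $\Gamma=\check\Lambda$, $S_0\in\Lambda$ and $S_1=L\setminus S_0$.\smallskip

\noindent(2) $\Gamma=\Lambda\cap\check\Lambda$, $S_0,S_1\in\Lambda$, the class $\Lambda$ does not have the separation property, and either $\Lambda=\bS^0_\xi$ or $\Gamma$ is a Wadge class.\smallskip

\noindent Assume that $S_0$ is not separable from $S_1$ by a $\pot(\Gamma)$ set. If $A_0,A_1\subseteq\prod_iX_i$ are disjoint analytic sets and $A_0$ is not separable from $A_1$ by a $\pot(\Gamma)$ set, then there are continuous $\phi_i:d^\omega\to X_i$ whose product sends $S_0$ into $A_0$ and $S_1$ into $A_1$.\end{thm}

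This applies to $\TT$. Indeed, join each $a\in\cT_n$ to the $d$ pairs $(i,a_i)$. The resulting incidence graph is a tree, because the one of level $n+1$ consists of $d$ copies of the one of level $n$ and a new vertex adjacent to one vertex in each copy. So the elements of any cycle in $\cT_n$ all agree at one coordinate. The first property holds once the digit $i$ is prefixed to the $i$-th coordinate, which only replaces each factor by a clopen copy of itself.

Call a pair $(H_0,H_1)$ of disjoint subsets of $\omega^{\leq\omega}$ a {\it code} for $\Gamma$ if $\hat H_0$ and $\hat H_1$ are Borel, $\hat H_0$ is not separable from $\hat H_1$ by a set in $\Gamma$, and the last sentence of Theorem 2.2 holds for $S_\varepsilon=\Ss(H_\varepsilon)$.

\begin{prop} (a) If $\Gamma$ is a non self-dual Wadge class and $\hat H\in\check\Gamma\setminus\Gamma$, then $(H,\omega^{\leq\omega}\setminus H)$ is a code for $\Gamma$.\smallskip

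\noindent(b) Every Wadge class and every class $\bD^0_\xi$ has a code.\end{prop}

\begin{proof} Part (a) follows from Lemma 2.1 and Theorem 2.2(1).

For (b), we use two known facts; see [KM, Sections 2.4 and 2.5], and [Du] for the finite ranks. A Borel set is non self-dual if and only if it is Wadge equivalent to a conciliatory set. A self-dual Borel set is Wadge equivalent to a countable clopen sum of non self-dual sets. The first fact and (a) settle the non self-dual classes.

Let $\Gamma$ be a self-dual Wadge class, generated by the sum of sets $\hat K_l$, $l\in\omega$. Put $H_0=\{l\alpha:\alpha\in K_l\}$ and $H_1=\{l\alpha:\alpha\notin K_l\}$. Let $\Lambda$ be the Wadge class of $\hat H_0$, which is non self-dual. On each clopen set $M_n$ of sequences beginning with exactly $n$ stars, $\hat H_0$ is $\Gamma$-complete and $\hat H_1$ is its complement. Hence $\Gamma\subseteq\Lambda\cap\check\Lambda$. Moreover $\hat H_1\in\Lambda$, by a reduction preserving each $M_n$ and fixing $*^\omega$.

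A set in $\Lambda$ is in $\Gamma$ near each of its points. So a set in $\Lambda\cap\check\Lambda$ is in $\Gamma$ near every point, and gluing reductions shows that it is in $\Gamma$. Thus $\Gamma=\Lambda\cap\check\Lambda$. The only sets separating $\hat H_0$ from $\hat H_1$ are $\hat H_0$ and $\hat H_0\cup\{*^\omega\}$. They are $\Gamma$-hard and conciliatory, hence not in $\Gamma$. Lemma 2.1 and Theorem 2.2(2) now apply.

The class $\bD^0_1$ is a Wadge class. For $\bD^0_2$, let $H_\varepsilon$ be the set of finite sequences whose length has parity $\varepsilon$, so that $\hat H_0,\hat H_1$ are countable and dense. For $\xi\geq3$, let $H_0,H_1$ be disjoint $\bS^0_\xi$ subsets of $\omega^\omega$ not separable by a $\bD^0_\xi$ set. In both cases $\hat H_0,\hat H_1$ are $\bS^0_\xi$ and not separable by a $\bD^0_\xi$ set, and we conclude in the same way.\end{proof}

We come to the central construction, which does not involve $\Gamma$.

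\begin{thm} Let $\phi_i:d^\omega\to X_i$ be continuous, and $\phi=\prod_i\phi_i$. There are zero-dimensional compact sets $Z_i\subseteq X_i$ and continuous open surjections $\pi_i:d^\omega\to Z_i$ such that, with $\pi=\prod_i\pi_i$,\smallskip

\noindent(a) $\pi[\DD_a]$ is a graph of $\prod_iZ_i$ for every $a\in\cT$,\smallskip

\noindent(b) for every $x\in\TT$ there is $x'\in\TT$ with $\lambda(x')=\lambda(x)$ and $\pi(x)=\phi(x')$.\end{thm}

\begin{proof} Lemma 1.1(b) gives a dense $G_\delta$ set $\Omega\subseteq d^\omega$ and sets $Y_i\subseteq X_i$ with finer Polish topologies such that all the maps $\phi_i:\Omega\to Y_i$ are c.p. Define $p_i:\Omega^d\to Y_i$ by $p_i(x)=\phi_i(x_i)$. For $b\in\cT$, the $i$-th projection is a homeomorphism from $\DD_b\cap\Omega^d$ onto a dense $G_\delta$ subset of $N_{b_i}\cap\Omega$, so $p_i$ is c.p. on $\DD_b\cap\Omega^d$. By Theorem 1.2 we can fix a nonempty Polish subspace $W_b\subseteq\DD_b\cap\Omega^d$ on which all the $p_i$ are c.p. and one of them is injective.

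We construct nonempty Polish spaces $C_n$ with complete metrics, c.p. maps $v_{i,s}:C_n\to Y_i$ for $s\in d^n$, continuous maps $h_a:C_n\to\Omega^d$ and nodes $\theta(a)\in\cT$ for $a\in\cT_n$, and continuous maps $\kappa_{n,k}:C_{n+1}\to C_n$ for $k<d$. A point of $C_n$ describes a position of the whole level $\cT_n$ in $\prod_iY_i$. We require:\smallskip

(i) $p_ih_a=v_{i,a_i}$,

(ii) $v_{i,sk}=v_{i,s}\kappa_{n,k}$ and $h_{ak}=h_a\kappa_{n,k}$,

(iii) the range of $h_a$ is contained in $\DD_{\theta(a)}$, and in some $W_b$,

(iv) $\lambda(\theta(a))=\lambda(a)$, and $\theta$ is strictly increasing for extension,

(v) for $s,t\in d^n$, the maps $v_{i,s}$ and $v_{i,t}$ are equal or have disjoint ranges,

(vi) for $m<n$, every composition of maps $\kappa$ from $C_n$ to $C_m$ has range of diameter at most $2^{-n}$.\smallskip

Put $C_0=W_\emptyset$, $v_{i,\emptyset}=p_i$ and $\theta(\emptyset)=\emptyset$, and let $h_\emptyset$ be the inclusion. Suppose that level $n$ is constructed. Write $e=e_n$, and let $v_i$ be the c.p. map $p_ih_e$. The sets $v_i^{-1}(O(v_i))$ are dense and open, so they have a common point $c$. By continuity of the $p_i$, the point $h_e(c)\in\DD_{\theta(e)}$ has an initial segment $b'$ extending $\theta(e)$ such that $p_i[N_{b'}\cap\Omega^d]\subseteq O(v_i)$ for all $i$. We have $\lambda(b')=\lambda(e)$. By (D), choose $b\in\cT$ extending $b'$ with $\lambda(b)=\lambda(e)\ell_n$, and put $\theta(e^+)=b$.

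Lemma 1.4, applied to $W_b$ and $C_n$, gives $C'$, $h$ and maps $\kappa_k$. Put $h_{e^+}=h$ and $\kappa_{n,k}=\kappa_k$, and define $v_{i,sk}$ and $h_{ak}$ by (ii). The $v_{i,sk}$ are c.p. Condition (i) holds for $e^+$ because $p_ih=v_i\kappa_i$, and it is inherited by the other nodes.

We now shrink $C'$ finitely many times to a nonempty open subset $C_{n+1}$. For $a\in\cT_n$, the set $\DD_{\theta(a)}$ is the union of its relatively clopen subsets $\DD_{\theta(a)k'}$, $k'<d$. So we can make each $h_{ak}$ take its values in one of them, and put $\theta(ak)=\theta(a)k'$. If two maps $v_{i,s},v_{i,t}$ differ at some point, they have disjoint ranges on a neighborhood of it; this gives (v). Continuity gives (vi). The construction is complete.\smallskip

For $w\in d^\omega$, let $c_m(w)$ be the unique point of
$$\bigcap_r\overline{\kappa_{m,w(0)}\cdots\kappa_{m+r,w(r)}[C_{m+r+1}]}.$$
By (vi), $c_m:d^\omega\to C_m$ is well defined and continuous, and $c_m(kw)=\kappa_{m,k}(c_{m+1}(w))$. Put $\pi_i=v_{i,\emptyset}c_0$, viewed as a map into $X_i$, and $Z_i=\pi_i[d^\omega]$. For $s\in d^n$ and $a\in\cT_n$, (i) and (ii) give
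$$\pi_i(sw)=v_{i,s}(c_n(w)),\qquad\pi(aw)=\phi\big(h_a(c_n(w))\big).$$
By (v), the compact sets $\pi_i[N_s]$, $s\in d^n$, are pairwise equal or disjoint. They are therefore clopen in $Z_i$. This shows that $\pi_i:d^\omega\to Z_i$ is open and that $Z_i$ is zero-dimensional.

If $O$ is relatively open in $\pi[\DD_a]$, its $i$-th projection is the image under $\pi_i$ of the $i$-th projection of $\DD_a\cap\pi^{-1}(O)$, and so is open. By (iii), $\pi[\DD_a]$ lies in some $\phi[W_b]$, on which one of the projections is injective. This proves (a).

Given $x\in\TT$, let $x'=\bigcup_n\theta(x|n)$. Then $\lambda(x')=\lambda(x)$ by (iv). By (iii), $\pi((x|n)0^\omega)\in\phi[\DD_{\theta(x|n)}]$ for every $n$. Letting $n$ tend to infinity gives $\pi(x)=\phi(x')$.\end{proof}

\begin{thm} Let $(H_0,H_1)$ be a code for $\Gamma$, and $\Ss_\varepsilon=\Ss(H_\varepsilon)$. For all disjoint analytic $A_0,A_1\subseteq\prod_{i<d}X_i$, exactly one of the following holds.\smallskip

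\noindent(a) $A_0$ is separable from $A_1$ by a $\pot(\Gamma)$ set.\smallskip

\noindent(b) There are zero-dimensional compact sets $Z_i\subseteq X_i$ and continuous open surjections $\pi_i:d^\omega\to Z_i$ whose product $\pi$ sends $\Ss_0$ into $A_0$, $\Ss_1$ into $A_1$, and each $\DD_a$, $a\in\cT$, onto a graph of $\prod_iZ_i$.\smallskip

\noindent If $d=2$ and $\Gamma$ contains the clopen sets, then the $Z_i$ in (b) are copies of $2^\omega$.\end{thm}

\begin{proof} Preimages of $\pot(\Gamma)$ sets under products of continuous maps are $\pot(\Gamma)$, so (a) and (b) are incompatible by Lemma 2.1. If (a) fails, the definition of a code gives maps $\phi_i$, and Theorem 2.4 turns them into maps as in (b).

Let $d=2$, and suppose for example that $Z_0$ has an isolated point $x$. Then $\pi_0$ has the constant value $x$ on some $N_s$. Let $B$ be a Borel set separating the section $(A_0)_x$ from $(A_1)_x$. The potentially clopen set $2^\omega\times\pi_1^{-1}(B)$ contradicts Lemma 2.1 for $a=(s,s)$.\end{proof}

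Two lemmas are needed to pass from this result to witnesses. The first one isolates the induction in the first half of the proof of [Le2, Th\'eor\`eme 2.3]. An ordinal-valued map $r$ is {\it u.s.c.} if all the sets $\{r\leq\eta\}$ are open. A set is $\Dx$ exactly when it has the form $\{x:r(x)\mbox{ and }\xi\mbox{ have different parities}\}$ for some u.s.c. map $r\leq\xi$.

\begin{lem} Let $(M_s)_{s\in T_\xi}$ be nonempty subsets of a topological space. Assume that, for non-terminal $s$, every open set meeting $M_s$ meets infinitely many $M_{sn}$.\smallskip

\noindent(a) If $r$ is u.s.c. and $r[M_s]\cap r[M_{sn}]=\emptyset$ whenever $sn\in T_\xi$, then $r\geq\rho(s)$ on $M_s$.\smallskip

\noindent(b) No $\Dx$ set separates $\bigcup_{|s|\ \mathrm{even}}M_s$ from $\bigcup_{|s|\ \mathrm{odd}}M_s$.\end{lem}

\begin{proof} We prove (a) by induction on $\rho(s)$. If $s$ is not terminal and $z\in M_s$, then $\{r\leq r(z)\}$ meets infinitely many $M_{sn}$. So $r(z)>\rho(sn)$ for infinitely many $n$, and $r(z)\geq\rho(s)$. The map $r$ associated with a separating set would satisfy the hypothesis of (a) and be less than $\xi$ on $M_\emptyset$. This gives (b).\end{proof}

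\begin{lem} Let $S$ be $T_\xi$ or $\omega^{<\omega}$, and let the $Z_i$ be zero-dimensional compact metric spaces. For $s\in S$, let $\cF_s$ be a family of graphs contained in an open set $V_s\subseteq\prod_iZ_i$, with $\cF_\emptyset\neq\emptyset$. Assume that\smallskip

\noindent$(\dagger)$ if $sn\in S$ and an open set $O$ meets $G\in\cF_s$, then $O\setminus G$ contains a member of $\cF_{sn}$.\smallskip

\noindent Then there are $G_s\in\cF_s$ satisfying {\rm(W2)}, and clopen sets $O_s$ with $G_s\subseteq O_s\subseteq V_s$, such that the $O_{sn}$ are pairwise disjoint subsets of $O_s\setminus G_s$. Every point of $\overline{\bigcup_sG_s}\setminus\bigcup_sG_s$ lies in $\bigcap_kO_{\alpha|k}$ for some infinite branch $\alpha$ of $S$. In particular, {\rm(W3)} holds if $S=T_\xi$.\end{lem}

\begin{proof} Choose any $G_\emptyset$ and $O_\emptyset$ as required. Given $G_s$ and $O_s$ with $s$ not terminal, take a sequence $(z_n)$ in $G_s$ all of whose tails are dense. Apply $(\dagger)$ successively to the neighborhoods $(O_s\cap B(z_n,2^{-n}))\setminus\bigcup_{k<n}O_{sk}$ of the points $z_n$. By compactness, we get $G_{sn}\subseteq O_{sn}\subseteq V_{sn}\setminus G_s$ inside these neighborhoods. Then (W2) holds at $s$, and $G_s\cup\bigcup_nO_{sn}$ is closed. This closed set contains $O_s\cap\bigcup_tG_t$, and for terminal $s$ we have $O_s\cap\bigcup_tG_t=G_s$. So a point of $\overline{\bigcup_tG_t}$ lying in $O_s\setminus G_s$ lies in some $O_{sn}$. The last assertions follow.\end{proof}

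When the $V_s$ are not specified below, they are the whole space.

\begin{thm} Let $1\leq\xi<\omega_1$, and $A_0,A_1$ be disjoint analytic subsets of $\prod_{i<d}X_i$. Then $A_0$ is not separable from $A_1$ by a $\pot(\Dx)$ set if and only if $(A_0,A_1)$ has a $\xi$-witness. The $Z_i$ can be taken to be zero-dimensional compact subspaces of the $X_i$, and copies of $2^\omega$ if $d=2$. If $\xi$ is finite, we can also find $j_0,\dots,j_\xi<d$ such that each $G_s$ is a $j_{|s|}$-graph.\end{thm}

\begin{proof} Suppose that a witness is given, together with finer Polish topologies on the $X_i$. Each $u_i$ is continuous for the new topology on a dense $G_\delta$ set $\Omega_i\subseteq Z_i$. Since the projections are open on $G_s$, the set $M_s=G_s\cap\prod_i\Omega_i$ is dense in $G_s$. The $G_{sn}$ are closed, so by (W2) an open set meeting $G_s$ meets infinitely many of them. Lemma 2.6(b), applied in $\prod_i\Omega_i$, shows that no set which is $\Dx$ for the new topologies separates $A_0$ from $A_1$.

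Conversely, assume that there is no $\pot(\Dx)$ separating set. For $\beta\in\omega^{\leq\omega}$, let $s(\beta)$ be the longest initial segment of $\beta$ in $T_\xi$, and put $H=\{\beta:|s(\beta)|\mbox{ is even}\}$. The u.s.c. map $\alpha\mapsto\rho(s(\alpha^-))$ shows that the complement of $\hat H$ is $\Dx$. Lemma 2.6(b), with $M_s=\{\alpha:\alpha^-=s\}$, shows that $\hat H$ is not. So $H$ and its complement form a code, and Theorem 2.5 provides the $Z_i$ and $\pi$.

For $s\in T_\xi$, let $\cF_s$ consist of the pieces of the graphs $\pi[\DD_a]$ with $\lambda(a)=s$. Its members lie in $A_0$ or $A_1$ according to the parity of $|s|$. If an open set $O$ meets $\pi[\DD_a]$, then $\pi^{-1}(O)$ contains some $N_{aw}$. By (D), it contains for each $n$ some $\DD_b$ with $\lambda(b)=sn$. Since $A_0$ and $A_1$ are disjoint, $(\dagger)$ follows, and Lemma 2.7 gives a witness.

Now let $\xi$ be finite, and $\cP_k=\bigcup_{|s|=k}\cF_s$. By downward induction on $k\leq\xi$, let $\cP(j_k,\dots,j_\xi)$ be the family of $j_k$-graphs in $\cP_k$ which, if $k<\xi$, lie in the closure of $\bigcup\cP(j_{k+1},\dots,j_\xi)$. These families are closed under taking pieces. We claim that every $G\in\cP_k$ has a piece in some $\cP(j_k,\dots,j_\xi)$. This is clear for $k=\xi$. For $k<\xi$, the claim for $k+1$ and $(\dagger)$ show that $G$ is covered by the finitely many closures just mentioned, so one of them contains a piece of $G$. Thus some $\cP(j_0,\dots,j_\xi)$ is nonempty, and we apply Lemma 2.7 to the families $\cP(j_{|s|},\dots,j_\xi)$.\end{proof}

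For the class $\bP^0_2$, all the graphs can be taken in the same direction.

\begin{thm} Let $A_0,A_1$ be disjoint analytic subsets of $X_0\times X_1$. Then $A_0$ is not separable from $A_1$ by a $\pot(\bP^0_2)$ set if and only if the following holds, possibly after exchanging the two factors. There are copies $Z\subseteq X_0$ and $Z'\subseteq X_1$ of $2^\omega$, dense open sets $U_n\subseteq Z$ and continuous open maps $g_n:U_n\to Z'$ such that, for every $x\in\bigcap_nU_n$, the set $E_x=\{g_n(x):n\in\omega\}$ has no isolated point, $E_x\subseteq(A_0)_x$, and $\overline{E_x}\setminus E_x$ is a copy of $\omega^\omega$ contained in $(A_1)_x$.\end{thm}

\begin{proof} Sufficiency is proved as in [Le2]. If a $\pot(\bP^0_2)$ set $P$ separates, there is a dense $G_\delta$ set $\Omega\subseteq Z'$ such that all the sets $P_x\cap\Omega$ are $G_\delta$. Choose $x$ in the comeager set $\bigcap_ng_n^{-1}(\Omega)$. Then $E_x=P_x\cap\Omega\cap\overline{E_x}$ is a nonempty countable Polish space with no isolated point, which is absurd.

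Conversely, $(\omega^{<\omega},\omega^\omega)$ is a code for $\bP^0_2$ by Proposition 2.3(a). Take $Z_0$, $Z_1$ and $\pi$ from Theorem 2.5, put $P=\pi[\TT]$, and enumerate the graphs $\pi[\DD_a]$ as $(L_k)_{k\in\omega}$. Then $\bigcup_kL_k\subseteq A_0$ and $P\setminus\bigcup_kL_k\subseteq A_1$, and both sets are dense in $P$. In particular, each $L_k$ is nowhere dense in $P$. After exchanging the factors if necessary, there is an open set $O$ meeting $P$ such that the union of those $L_k$ which are $0$-graphs is dense in $P\cap O$.

For $s\in\omega^{<\omega}$, let $V_s=O\setminus L_{|s|}$, and let $\cF_s$ consist of the pieces of these $0$-graphs that lie in $V_s$. Condition $(\dagger)$ holds, and Lemma 2.7 gives the graphs $G_s\subseteq A_0$ of continuous open maps $f_s$ with clopen domains. A point of $\overline{\bigcup_sG_s}\setminus\bigcup_sG_s$ lies in $P$ and in no $L_k$, hence in $A_1$.

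Let $Z$ be the domain of $f_\emptyset$, $Z'=Z_1$ and $E_x=(\bigcup_sG_s)_x$. For each $s$ and each basic open $V\subseteq Z'$, the set $f_s^{-1}(V)\setminus\bigcup_nf_{sn}^{-1}(V)$ is nowhere dense by (W2). So there are dense open sets $\Omega_n\subseteq Z$ such that $E_x$ has no isolated point when $x\in\bigcap_n\Omega_n$. For such $x$, the set $E_x$ is countable and dense in the Cantor set $\overline{E_x}$, so $\overline{E_x}\setminus E_x$ is a copy of $\omega^\omega$. It lies in $(A_1)_x$.

Finally, enumerate the maps $f_s$. For $x\in\Omega_n$, let $g_n(x)$ be the value at $x$ of the $n$-th map whose domain contains $x$, if there is one. The domain $U_n$ of $g_n$ is open and contains $\bigcap_m\Omega_m$, and $g_n$ agrees locally with one of the $f_s$. These maps are as required.\end{proof}

\section{Directions of the graphs and infinite products.}

By [Le2, Lemme 1.3], a given set may have a large uniformization in only one direction. This does not settle the question for witnesses, where we are free to pass to subspaces with finer topologies. We build examples in which every such subspace has distinct points with the same image. Forced identifications of this kind were used against injective tests in [Le3] and [LZe].

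Let $K=2^\omega$, with coordinatewise addition modulo $2$. Put $X=(K^\omega)^3$ and $Y=(K^\omega)^2$, and write their points as $x=(a,b,c)$ and $y=(a',b')$. We write $a_{\geq m}$ for $(a_n)_{n\geq m}$, and so on. On each countable power of $K$ occurring below, $\langle\cdot\rangle$ denotes a fixed homeomorphism onto $K$ whose first bit is the first bit of the first entry.

Let $R=\{(x,y):(a',b')=(a,b)\}$. For $j<2$, $m\geq1$ and $\gamma\in K$ with $\gamma(0)=1$, let $R^j_{m,\gamma}\subseteq X\times Y$ be defined by (1), (2) and $(3_j)$:
$$\begin{array}{ll}
(1)&a'_{<m}=a_{<m}\ \mbox{ and }\ b'_{<m}=b_{<m},\\[2pt]
(2)&a'_m=\gamma+\langle a_{\geq m},b_{\geq m},c_{<m}\rangle,\\[2pt]
(3_0)&c_m=\langle a'_{>m},b'_{\geq m}\rangle,\\[2pt]
(3_1)&c_m=\langle a'_{>m}\rangle\ \mbox{ and }\ b'_m=\langle c_{>m}\rangle.
\end{array}$$
The sets $R$ and $R^0_{m,\gamma}$ are graphs of continuous open surjections $X\to Y$, which do not depend on $c$ and on $c_{>m}$ respectively. The set $R^1_{m,\gamma}$ is the graph of a continuous open surjection $Y\to X$ which does not depend on $b'_{>m}$. On $R^j_{m,\gamma}$ we have $a'_m(0)\neq a_m(0)$.

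Call a $0$-graph of $X\times Y$ {\it inert} if its map depends only on $a_0$, and a $1$-graph {\it inert} if its map depends only on $a'_0$. Every nonempty clopen rectangle contains inert graphs of both kinds: compose a projection with a homeomorphism between clopen sets.

Adapting the terminology of [Le2], we say that a subset of a product of two spaces is {\it l.p.o.} if it is nonempty and both projections are open on it.

\begin{lem} Fix $j<2$. Let $Z_0\subseteq X$ and $Z_1\subseteq Y$ carry topologies finer than the induced ones, and let $Q_0\subseteq R$ be l.p.o. in $Z_0\times Z_1$, with projections $E_0$ and $E_1$. Assume that every open set meeting $Q_0$ contains an l.p.o. subset of some $R^j_{m,\gamma}$.

Let $Q\subseteq E_0\times E_1$ be l.p.o., and contained in a $k$-graph of $X\times Y$ which is $R$, or some $R^j_{m,\gamma}$, or inert. Then the projection $Q\to Z_{1-k}$ is not injective.\end{lem}

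\begin{proof} In the hypothesis, $m$ can be taken larger than any given $N$, since the conditions $a'_m(0)=a_m(0)$, $m\leq N$, define a neighborhood of $R$. We prove three statements, for all $N$ and all nonempty open sets $U\subseteq E_0$ and $V\subseteq E_1$.\smallskip

(A) {\it $V$ has two points with the same $a'_{\leq N}$ and $b'_{\leq N}$, and different $a'_{>N}$.} Let $U'$ be the projection of $Q_0\cap(Z_0\times V)$ on $Z_0$. Then $U'\times V$ meets $Q_0$, so it contains a point $(x,y)$ of some $R^j_{m,\gamma}$ with $m>N$. Write $x=(a,b,c)$. The point $(a,b)$ is in $V$ because $x\in U'$, and it forms the required pair with $y$.\smallskip

(B) {\it $U$ has two distinct points which differ only in $c_{>N}$.} Take an l.p.o. set $Q'\subseteq(U\times E_1)\cap R^j_{m,\gamma}$ with $m>N$. Apply (A) to $m$ and the projection of $Q'$ on $Z_1$. This gives $y,\tilde y$, and we choose $x,\tilde x$ with $(x,y),(\tilde x,\tilde y)\in Q'$. By (1) and (2), $x$ and $\tilde x$ have the same $a$, $b$ and $c_{<m}$. By $(3_j)$, they have different $c_m$.\smallskip

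(C) {\it If $j=1$, then $V$ has two distinct points which differ only in $b'_{>N}$.} Take an l.p.o. set $Q'\subseteq(E_0\times V)\cap R^1_{m,\gamma}$ with $m>N$. Apply (B) to $m$ and the projection of $Q'$ on $Z_0$. This gives $x,\tilde x$, and we choose $y,\tilde y$ with $(x,y),(\tilde x,\tilde y)\in Q'$. By (1), (2) and $(3_1)$, $y$ and $\tilde y$ have the same $a'$ and $b'_{<m}$, and different $b'_m$.\smallskip

It remains to find, in the projection of $Q$ on $Z_k$, two distinct points with the same image under the map whose graph contains $Q$. They are given by (B) if $k=0$, by (C) for $R^1_{m,\gamma}$, and by (A) for an inert $1$-graph.\end{proof}

\begin{thm} (a) Let $1\leq\xi<\omega$ and $j_0,\dots,j_\xi<2$. There is a $\bD^0_2$ set $A\subseteq2^\omega\times2^\omega$, not $\pot(\Dx)$, such that every $\xi$-witness for $(A,\neg A)$ has, for each $k\leq\xi$, some $G_s$ with $|s|=k$ which is not a $(1-j_k)$-graph.\smallskip

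\noindent(b) Let $1\leq\xi<\omega_1$. There is a $\bD^0_2$ set $A\subseteq2^\omega\times2^\omega$, not $\pot(\Dx)$, such that no $\xi$-witness for $(A,\neg A)$ consists only of $0$-graphs or only of $1$-graphs.\end{thm}

\begin{proof} We work in $X\times Y$, and put $\cF_\emptyset=\{R\}$. For (a), we may assume by symmetry that $j_0=0$, and we put $j=j_1$. Let $\cF_s$ consist of the pieces of the sets $R^j_{m,\gamma}$ if $|s|=1$, and of the inert $j_{|s|}$-graphs if $|s|\geq2$. For (b), put $j=1$, and let $\cF_s$ consist of the pieces of the sets $R^1_{m,\gamma}$ for every $s\neq\emptyset$.

Let us check $(\dagger)$. An open set meeting $R$ meets $R^j_{m,\gamma}$ for large $m$, by (1) and because $R^j_{m,\gamma}$ projects onto $X$. An open set meeting $R^j_{m,\gamma}$ meets the disjoint set $R^j_{m,\gamma'}$ for $\gamma'\neq\gamma$ close to $\gamma$. Finally, graphs are nowhere dense, and every nonempty open set contains inert graphs.

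Lemma 2.7 gives pairwise disjoint graphs $R_s\in\cF_s$ and clopen sets $O_s$. On the closed set $P=\bigcup_sR_s$, let $r$ have the value $\rho(s)$ on $R_s$. As $P\cap O_s=\bigcup_{t\supseteq s}R_t$, the map $r$ is u.s.c. The set $B=\bigcup\{R_s:\rho(s)\mbox{ is even}\}$ is $\bD^0_2$. Put $A=B$ if $\xi$ is even, and $A=\neg B$ otherwise. Then $(R_s)$ is a $\xi$-witness for $(A,\neg A)$, so $A$ is not $\pot(\Dx)$.

Consider any $\xi$-witness $(G_s)$ for $(A,\neg A)$, and identify $Z_0,Z_1$ with subsets of $X,Y$ carrying finer topologies. The set $G_s$ lies in $B$ if $\rho(s)$ is even, and misses $B$ otherwise. By (W2) and induction on $\rho(s)$, it lies in $P$. So $r$ has the parity of $\rho(s)$ on $G_s$, and $r\geq\rho(s)$ on $G_s$ by Lemma 2.6(a).

In particular $G_\emptyset\subseteq R$, and each $G_{(n)}$ is covered by the $R_t$ with $t\neq\emptyset$; in case (a) it is covered by those with $|t|=1$. An open set meeting $G_\emptyset$ meets some $G_{(n)}$. By Baire's theorem, it contains a nonempty relatively open subset of $G_{(n)}$ lying in one of these $R_t$. Thus Lemma 3.1 applies with $Q_0=G_\emptyset$. In case (b), it shows that $G_\emptyset$ is not a $1$-graph, and that any $G_{(n)}$ meeting $E_0\times E_1$ is not a $0$-graph.

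In case (a), we find for each $k\leq\xi$ nodes $s,t$ of length $k$ and a nonempty relatively open $Q\subseteq G_s$ with $Q\subseteq R_t\cap(E_0\times E_1)$. Lemma 3.1 then finishes the proof. For $k=0$, take $Q=G_\emptyset$. Given $s,t,Q$ for some $k<\xi$, the open set $O_t\cap(E_0\times E_1)$ meets some $G_{sn}$. On their intersection $\xi-k-1\leq r\leq\xi-k$, so $r=\xi-k-1$ by parity. This intersection is therefore covered by the $R_{t'}$ with $|t'|=k+1$, and Baire's theorem gives the next set $Q$.\end{proof}

For $\xi=1$, a common direction is obtained in [Le2, Th\'eor\`eme 2.7] with maps that need not be injective. Part (b) shows that this loss of injectivity cannot be avoided. In the last result, the definitions of the introduction are read with $d=\omega$.

\begin{thm} There is a Borel set $A\subseteq(2^\omega)^\omega$ which is not $\pot(\bS^0_1)$ and such that $(A,\neg A)$ has no $1$-witness.\end{thm}

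\begin{proof} Identify $Y$ with $X$ by a homeomorphism, and fix $\gamma$. Let $g_0$ and $g_m$, $m\geq1$, be the continuous open surjections $X\to X$ with graphs $R$ and $R^0_{m,\gamma}$. Then $g_m\to g_0$ uniformly, and $g_m(x)\neq g_0(x)$ for all $x$. Put
$$L_m=\{(x_n)\in X^\omega:\ x_n=g_m(x_{n+1})\mbox{ for all }n\},\qquad B=\bigcup_{m\geq1}L_m,\qquad A=\neg B.$$
All the projections are open and onto on the compact set $L_m$. Uniform convergence gives $\overline B\setminus B\subseteq L_0$. Conversely, given $x\in L_0$ and $N$, choose $x^m\in L_m$ with $x^m_N=x_N$. Then $x^m_n\to x_n$ for $n\leq N$. Thus $\overline B\setminus B=L_0$. If the $\Omega_n\subseteq X$ are dense $G_\delta$ sets, then $L_m\cap\prod_n\Omega_n$ is dense in $L_m$ for all $m$, so the trace of $B$ on $\prod_n\Omega_n$ is not relatively closed. Hence $A$ is not $\pot(\bS^0_1)$.

Suppose that $(G_s)$ is a $1$-witness for $(A,\neg A)$, and identify each $Z_n$ with a subset of $X$. Then $G_{(k)}\subseteq B$ for all $k$, and $G_\emptyset\subseteq L_0$. Fix $n$ and put $q(x)=(x_{n+1},x_n)$. The map $q$ sends nonempty relatively open subsets of graphs onto l.p.o. subsets of $Z_{n+1}\times Z_n$. If an open set $O$ meets $Q_0=q[G_\emptyset]\subseteq R$, then $q^{-1}(O)$ meets some $G_{(k)}$. By Baire's theorem, it contains a nonempty relatively open subset of $G_{(k)}$ lying in one $L_m$ with $m\geq1$. So Lemma 3.1 applies with $j=0$ and $Q=Q_0$, and the $n$-th projection is not injective on $G_\emptyset$. As $n$ is arbitrary, $G_\emptyset$ is not a graph, a contradiction.\end{proof}

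\section{References.}

\noindent[Du]\ \ J. Duparc, {\it Wadge hierarchy and Veblen hierarchy. Part I: Borel sets of finite rank}, J. Symbolic Logic 66 (2001), 56--86

\noindent[K]\ \ A. S. Kechris, {\it Classical descriptive set theory}, Springer-Verlag, 1995

\noindent[KST]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, {\it Borel chromatic numbers}, Adv. Math. 141 (1999), 1--44

\noindent[KM]\ \ T. Kihara and A. Montalb\'an, {\it On the structure of the Wadge degrees of bqo-valued Borel functions}, Trans. Amer. Math. Soc. 371 (2019); arXiv:1705.07802

\noindent[Le1]\ \ D. Lecomte, {\it Classes de Wadge potentielles et th\'eor\`emes d'uniformisation partielle}, Fund. Math. 143 (1993), 231--258

\noindent[Le2]\ \ D. Lecomte, {\it Uniformisations partielles et crit\`eres \`a la Hurewicz dans le plan}, Trans. Amer. Math. Soc. 347 (1995), 4433--4460; arXiv:0710.0131

\noindent[Le3]\ \ D. Lecomte, {\it Tests \`a la Hurewicz dans le plan}, Fund. Math. 156 (1998), 131--165

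\noindent[Le4]\ \ D. Lecomte, {\it On minimal non-potentially closed subsets of the plane}, Topology Appl. 154 (2007), 241--262

\noindent[Le5]\ \ D. Lecomte, {\it Potential Wadge classes}, Mem. Amer. Math. Soc. 221 (2013), no. 1038; cited with the numbering of arXiv:1002.1455

\noindent[LZa]\ \ D. Lecomte and R. Zamora, {\it Injective tests of low complexity in the plane}, Math. Log. Q. 65 (2019); arXiv:1507.05015

\noindent[LZe]\ \ D. Lecomte and M. Zelen\'y, {\it Analytic digraphs of uncountable Borel chromatic number under injective definable homomorphism}, preprint, 2018

\end{document}
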